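\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{{\mathbf 1}}
\DeclareMathOperator{\sgn}{sgn}

\title{A fair gamble in two-player Knock~'em Down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fill and Wilson proved that, in the scaling limit of two-player Knock~'em
Down with at least three bins, optimal strategies have bounded support and
absolutely continuous marginals with square-integrable densities.  We give a
short proof which shows more: the densities are bounded.  A single fair
gamble replaces their recursion over scales and their appeal to geometric
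measure theory.
\end{abstract}

\section{Introduction}
\label{S:intro}

\subsection{Knock~'em Down}

Each of two players secretly distributes $n$ tokens among $k$ bins.  A die
showing face~$i$ with probability $p_i>0$ is then rolled over and over, and
each roll of~$i$ removes a token from bin~$i$ for every player who still has
one there.  Whoever runs out of tokens first wins.

For two bins, Benjamin and Fluet~\cite{BF} showed that a binomial median gives
a best allocation.  With more bins and many tokens a predictable player can be
\emph{undercut}: the opponent puts slightly fewer tokens in every bin but one.
Fill and Wilson~\cite{FW} studied the resulting mixed strategies as
$n\to\infty$ with $p=(p_1,\dots,p_k)$ fixed.  They showed that optimal play
puts $np_i+x_i\sqrt n$ tokens in bin~$i$ with $x_i$ bounded, and they
identified the following limiting game for the deviations~$x_i$.

\subsection{The continuous game}
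\label{S:game}

An \emph{allocation} is a point of $H:=\{x\in\R^k: x_1+\dots+x_k=0\}$, and a
\emph{strategy} is a Borel probability measure on~$H$.  Let $Z_1,\dots,Z_k$ be
independent standard normal variables, shared by the two players.  For
$x,y\in\R^k$, the clearance time of~$x$ and the payoff to $x$ against~$y$ are
$$
T_x:=\max_i\Big(\frac{x_i}{p_i}+\frac{Z_i}{\sqrt{p_i}}\Big),
\qquad
K(x,y):=\E\sgn(T_y-T_x)=-K(y,x),
$$
with $\sgn 0=0$.  (This $K$ is twice that of~\cite{FW}.)  A strategy~$\alpha$
is \emph{optimal} if
\begin{equation}
\label{opt}
\int K(x,y)\,\alpha(dy)\le 0\qquad\text{for every $x\in H$.}
\end{equation}

The main result of~\cite{FW} is that for $k\ge3$ every optimal strategy has
bounded support and has absolutely continuous marginals with square-integrable
densities \cite[Theorem~2.5]{FW}.  Their proof, the only earlier one that we
know, plays $\alpha$ against an undercut copy of itself.  A five-case
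calculation bounds the probability of a near-tie at scale~$\delta$ in terms of
the same probability at scale $(k-1)\delta$.  This recursion is iterated over
about $\log(1/\delta)$ scales while the accumulated errors are controlled, and
a theorem on differentiation of measures \cite[Theorem~2.12]{Mattila} then
turns the near-tie estimate into absolute continuity.

\subsection{Gambling above a threshold}
\label{S:idea}

We bound the mass of an interval directly, at one scale.  The game is lost by
whoever has more in the last bin to empty, so in each bin a player would like
to be the lower of the two.  Suppose that both players draw from~$\alpha$, and
that the first then adds $\pm\delta$ to bin~$1$ on the toss of a coin.  By
symmetry this does not improve her chance of being lower there.  But suppose
that she gambles only when her draw for bin~$1$ exceeds a threshold~$t$.  If
her opponent is also above~$t$, the gamble is still neutral.  If he is not,
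she was losing that bin anyway, and the gamble can only help.  When $t$ halves
the mass~$Q$ of an interval of length~$\delta$, she gains at least a constant
times~$Q^2$.

With three bins she can do this and keep her total fixed.  Bins~$2$ and~$3$
\emph{always} move by $\pm\delta/2$, which is neutral; they move together when
they have to offset bin~$1$, and in opposite directions otherwise.  The only
cost is that the gamble affects which bin empties last.  If the interval was a
heaviest one of its length, this cost is $O(\delta^2+\delta Q)$.  Optimality
therefore forces $Q^2=O(\delta^2+\delta Q)$, that is, $Q=O(\delta)$.

Fair gambles are a familiar tool in contests decided by rank; see Bell and
Cover~\cite{BC} and Wagman and Conitzer~\cite{WC}.  From Fill and Wilson we
take the idea of playing $\alpha$ against a perturbation of itself, the
last-bin formula~\eqref{lastbin}, and the undercut, which we need only in the
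limit, to exclude atoms.  Lemma~\ref{L:freeze} is a Gaussian counterpart of
their estimates \cite[Lemmas~2.1--2.2 and Corollary~2.3]{FW}.  The new step is
the threshold gamble and the quadratic inequality that it yields.  No result
of~\cite{FW} is assumed.

\subsection{Guide to the remaining sections}

Section~\ref{S:properties} contains the entire proof of the main theorem.
Section~\ref{S:exists} is a supplement.  In~\cite{FW} the recursion over
scales is also used to pass to the limit from the $n$-token game, and we show
that it can be dropped there as well.  Section~\ref{S:open} mentions what
remains open.

\section{Regularity of optimal play}
\label{S:properties}

Our goal is Theorem~\ref{T:main}, which bounds the marginal densities of an
optimal strategy.  We first express the payoff bin by bin.  For $m\in\R^k$ let
$w_i(m)$ be the probability that the maximum defining $T_m$ is attained
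at~$i$.  If $\varphi$ is the density of $(\sqrt{p_j}\,Z_j)_{j\le k}$, then
$$
w_i(m)=\int_{\{z\,:\,z_i/p_i>z_j/p_j\text{ for all }j\ne i\}}\varphi(z-m)\,dz .
$$
Thus $w_i$ is positive and smooth, and its first and second derivatives are
bounded, because those of $\varphi$ are integrable.  Write $x\vee y$ for the
coordinatewise maximum.  The maximum defining $T_{x\vee y}=\max(T_x,T_y)$ is
almost surely attained at a unique~$i$, and then
$\sgn(T_y-T_x)=\sgn(y_i-x_i)$.  Hence
\begin{equation}
\label{lastbin}
K(x,y)=\sum_i w_i(x\vee y)\sgn(y_i-x_i).
\end{equation}

Throughout this section $k\ge3$, and $X$ and $Y$ are independent draws from an
optimal strategy~$\alpha$.  By antisymmetry $\E K(X,Y)=0$, and by~\eqref{opt}
we have $\E K(X',Y)\le0$ whenever $X'\in H$ is a measurable function of~$X$.
Put
$$
W_i:=w_i(X\vee Y),\qquad D_i:=Y_i-X_i,
$$
and write $\E[U;A]$ for $\E[U\ind_A]$.  Interchanging $X$ and $Y$ fixes $W_i$
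and negates $D_i$, so
\begin{equation}
\label{swap}
\E[W_i\,\sigma(D_i);A]=0
\end{equation}
for every bounded measurable odd function~$\sigma$ and every event $A$
symmetric in $X$ and~$Y$.

\begin{lemma}
\label{L:bounded}
The support of $\alpha$ is bounded.
\end{lemma}

\begin{proof}
The function $g(x):=\E K(x,Y)$ is nonpositive on $H$ and $\E g(X)=0$, so
$g(X)=0$ almost surely.  As $|x|\to\infty$ in $H$ we have
$\max_i x_i\to\infty$, so $T_x\to\infty$ and, by bounded convergence,
$g(x)\to-1$.  Thus the zero set of $g$ in $H$ is bounded.
\end{proof}

\begin{lemma}
\label{L:atoms}
The marginals of $\alpha$ have no atoms.
\end{lemma}

\begin{proof}
Let $u^j\in H$ have $k-1$ in position $j$ and $-1$ elsewhere.  Since
$\sum_j\sgn(-u^j_i)=k-2$ for each~$i$, formula~\eqref{lastbin} gives
\begin{equation}
\label{undercut}
\lim_{\eps\downarrow0}\sum_{j}K(x+\eps u^j,y)
 =kK(x,y)+(k-2)\sum_i w_i(x\vee y)\ind_{\{x_i=y_i\}} .
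\end{equation}
Taking expectations at $(X,Y)$, we get $(k-2)\sum_i\E[W_i;X_i=Y_i]\le0$.  As
$W_i>0$, it follows that $\Pr[X_i=Y_i]=0$ for every~$i$.
\end{proof}

The next lemma says that under a fair gamble the weights in~\eqref{lastbin}
may be held fixed, with a small error.  Let $s_a(d):=\sgn(d-a)+\sgn(d+a)$.
This is an odd function of~$d$, and $s_{-a}=s_a$.

\begin{lemma}
\label{L:freeze}
There is a constant $C$, depending only on $p$, such that if $x,y,h\in\R^k$
and $\max_i|h_i|\le\delta$, then
$$
K(x+h,y)+K(x-h,y)=\sum_i w_i(x\vee y)\,s_{h_i}(y_i-x_i)+R,
$$
where $|R|\le C\delta$ always, and $|R|\le C\delta^2$ if
$\min_i|x_i-y_i|>\delta$.
\end{lemma}

\begin{proof}
Let $\Delta_i^\pm:=w_i((x\pm h)\vee y)-w_i(x\vee y)$.  By~\eqref{lastbin},
$$
R=\sum_i\big[\Delta_i^+\sgn(y_i-x_i-h_i)+\Delta_i^-\sgn(y_i-x_i+h_i)\big],
$$
and each $\Delta_i^\pm$ is $O(\delta)$.  If $\min_i|x_i-y_i|>\delta$, then the
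two signs in each bracket agree, and $(x\pm h)\vee y=(x\vee y)\pm h'$ with
$h'_j:=h_j\ind_{\{x_j>y_j\}}$.  In that case $\Delta_i^++\Delta_i^-$ is a
central second difference of $w_i$, and so is $O(\delta^2)$.
\end{proof}

\begin{theorem}
\label{T:main}
Let $k\ge3$.  Every optimal strategy for the continuous game has bounded
support, and each of its marginals is absolutely continuous with a bounded,
hence square-integrable, density.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:bounded} the support is bounded, so there is a $q>0$ such that
almost surely $W_i\ge q$ for all~$i$.  Fix $\delta>0$, and let $Q$ be the
largest mass that any marginal gives to an interval of length~$\delta$.  By
Lemma~\ref{L:atoms} the marginal distribution functions are continuous.  So
the maximum is attained, say by bin~$1$ on $(r,r+\delta]$, and there is a $t$
with
$$
\Pr[r<X_1\le t]=\Pr[t<X_1\le r+\delta]=Q/2 .
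$$
Define the random vector $h\in H$ by
$$
h:=\begin{cases}
(\delta,\,-\delta/2,\,-\delta/2,\,0,\dots,0)&\text{if $X_1>t$,}\\
(0,\,+\delta/2,\,-\delta/2,\,0,\dots,0)&\text{if $X_1\le t$.}
\end{cases}
$$
Optimality gives $\E[K(X+h,Y)+K(X-h,Y)]\le0$.  Conditioning on $X$ shows that
$\Pr[\min_i|D_i|\le\delta]\le2kQ$, so Lemma~\ref{L:freeze} yields
\begin{equation}
\label{cost}
\sum_i\E[W_i\,s_{h_i}(D_i)]\le C\delta^2+2kC\delta Q .
\end{equation}

For $i\ge2$ the number $|h_i|$ is not random, so the $i$th term vanishes
by~\eqref{swap}.  For $i=1$ write
$$
s_{h_1}=s_0+(s_\delta-s_0)\ind_{\{X_1>t,\;Y_1>t\}}
           +(s_\delta-s_0)\ind_{\{Y_1\le t<X_1\}} .
$$
Again by~\eqref{swap}, only the last summand contributes.  On its event
$D_1<0$, so
$$
(s_\delta-s_0)(D_1)=1+\sgn(D_1+\delta)\ge0 .
$$
This equals $2$ when $r<Y_1\le t<X_1\le r+\delta$, which has probability
$Q^2/4$.  Therefore~\eqref{cost} implies
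$$
\tfrac12\,qQ^2\le C\delta^2+2kC\delta Q .
$$
Either $Q\le\delta$, or the right side is at most $(2k+1)C\delta Q$.  In both
cases $Q\le B\delta$, where $B:=\max\{1,(4k+2)C/q\}$ does not depend
on~$\delta$.  Each marginal distribution function is thus $B$-Lipschitz, so it
has a density $f\le B$, and $\int f^2\le B$.
\end{proof}

\begin{remark}
(a)~The bounds on the support and on the densities can be taken to depend only
on~$p$.  Otherwise there would be optimal strategies $\alpha_1,\alpha_2,\dots$
such that the radius of the support of~$\alpha_j$, or the $L^\infty$ norm of
one of its marginal densities, exceeds~$4^j$.  The mixture
$\sum_j2^{-j}\alpha_j$ would satisfy~\eqref{opt} and contradict the theorem.
In particular $\Pr[|X_i-Y_i|\le\delta]=O(\delta)$ uniformly in~$\alpha$, which
is \cite[Lemma~2.4]{FW} for the continuous game.

(b)~Three bins are needed.  For $k=2$ the point mass at $0$ is optimal,
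by~\eqref{lastbin}.
\end{remark}

\section{Passage from the $n$-token game}
\label{S:exists}

Let $A_n\subset H$ be the finite set of $x$ for which every $np_i+x_i\sqrt n$
is a nonnegative integer.  For $x,y\in A_n$, let $K_n(x,y)$ be the probability
that $x$ runs out of tokens strictly before~$y$, minus the probability of the
reverse.  By the minimax theorem and antisymmetry, there is a strategy
$\alpha_n$ on $A_n$ with $\max_{x\in A_n}\int K_n(x,y)\,\alpha_n(dy)=0$; such
a strategy is \emph{optimal}.  A sequence $(\alpha_n)$ is \emph{asymptotically
optimal} if this maximum tends to~$0$.

The following is \cite[Theorem~3.1]{FW} for $k\ge3$, together with
\cite[Theorem~1.2]{FW} without its explicit constant.  We apply the undercut
after taking the limit, so that no estimate of near-ties in the $n$-token game
is needed.  Arguments of this kind for discontinuous games appear in Dasgupta
and Maskin~\cite{DM}.

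\begin{theorem}
Let $k\ge3$.  Every asymptotically optimal sequence $(\alpha_n)$ is tight, and
its subsequential weak limits are optimal for the continuous game.  In
particular, that game has an optimal strategy.  If every $\alpha_n$ is
optimal, then their supports lie in a common bounded set.
\end{theorem}

\begin{proof}
As in~\cite{FW}, roll the die at the times of a rate-one Poisson process, so
that the bins empty independently.  Suppose that bin~$i$ holds
$np_i+(m_i+o(1))\sqrt n$ tokens and empties at time~$\tau_i$.  By the central
limit theorem, $(\tau_i-n)/\sqrt n$ converges in law to
$m_i/p_i+Z_i/\sqrt{p_i}$, so the probability that bin~$i$ empties last tends
to $w_i(m)$.  Formula~\eqref{lastbin} holds for $K_n$ with these probabilities
as weights.  Hence, for $x_n,y_n\in A_n$:
\begin{enumerate}
\item[(i)] if $x_n\to x$ and $y_n\to y$, with $x_i\ne y_i$ for all $i$, then
  $K_n(x_n,y_n)\to K(x,y)$;
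\item[(ii)] if $(x_n)$ is bounded and $|y_n|\to\infty$, then
  $K_n(x_n,y_n)\to1$, since the rescaled clearance times of $x_n$ are tight
  and those of $y_n$ tend to infinity in probability.
\end{enumerate}

Compactify $H$ by a point $\infty$ and set $K(x,\infty):=1$.  Let $\alpha$ be
any subsequential weak limit of $(\alpha_n)$ on $H\cup\{\infty\}$, and let
$X,Y$ be independent draws from~$\alpha$.  Call $x\in H$ \emph{generic} if
$\alpha\{y\in H:y_i=x_i\}=0$ for all~$i$; this excludes only countably many
hyperplanes of~$H$.  Choose $x_n\in A_n$ tending to~$x$, and realize the weak
convergence almost surely by Skorokhod's representation.  Then (i), (ii), and
asymptotic optimality give
\begin{equation}
\label{generic}
\E K(x,Y)\le0\qquad\text{for every generic $x$.}
\end{equation}
In particular $a:=\alpha(H)>0$.

No coordinate of $u^j$ vanishes, so for all but countably many $\eps$ the
events $\{X,Y\in H,\ Y_i-X_i=\eps u^j_i\}$ are all null.  For such~$\eps$,
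each $X+\eps u^j$ is almost surely generic on $\{X\in H\}$, whence
$\sum_j\E[K(X+\eps u^j,Y);X\in H]\le0$.  Letting $\eps\downarrow0$ and
using~\eqref{undercut}, we obtain
$$
ka(1-a)+(k-2)\sum_i\E[w_i(X\vee Y);\,X,Y\in H,\ X_i=Y_i]\le0 .
$$
Thus $a=1$ for every limit~$\alpha$, which proves tightness.  Moreover the
marginals of $\alpha$ have no atoms, so every $x$ is generic
and~\eqref{generic} says that $\alpha$ is optimal.

Finally, if $\alpha_n$ is optimal then, as in Lemma~\ref{L:bounded},
$\int K_n(x,y_n)\,\alpha_n(dx)=0$ for each $y_n$ in its support.  If
$|y_n|\to\infty$ along a subsequence, then tightness and~(ii) would make this
integral tend to~$1$.
\end{proof}

\section{Open problems}
\label{S:open}

The threshold gamble examines one coordinate at a time, and it does not settle
the questions of Fill and Wilson about the joint law.  We do not know an
explicit optimal strategy for the fair three-sided die, or whether the support
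of an optimal strategy must have dimension $k-1$.  Since the marginal
densities are bounded, one may also ask whether they have bounded variation.

\end{document}
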